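\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obse}[thm]{Observation}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\ft}{f_{\rm tree}}

\title{Binary trees are optimal to second order for SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k)$ be the largest $d$ for which every $k$-CNF formula with at most $d$
occurrences of each variable is satisfiable. Gebauer, Szab\'o and Tardos proved
that $f(k)=(1+O(k^{-1/2}))\frac{2^{k+1}}{ek}$. We determine the next term:
$$f(k)=\left(1+\frac{3}{2k}+O\left(\frac1{k^2}\right)\right)\frac{2^{k+1}}{ek}.$$
This improves both their upper bound and the later lower bound of Harris.

The upper bound comes from an almost exact solution of the underlying extremal
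problem on binary trees. For large $k$, the threshold for these trees and the
threshold for the class MU(1) both lie within $2$ of
$\max_{1\le z\le2}(2-z)(1+z+\dots+z^{k-1})$. The same precision follows for
Doerr's European Tenure Game and for searching with a bounded number of
consecutive lies.

The lower bound is proved by an induction that changes the biases of the
variables as it deletes clauses. It also improves the known bounds for small
$k$. In particular, every $5$-CNF formula with at most six occurrences of each
variable is satisfiable.
\end{abstract}

\section{Introduction}

A Boolean formula with long clauses can be unsatisfiable only if some variable
is used many times. In this paper a \emph{$k$-CNF formula} is a set of clauses,
each with exactly $k$ literals on distinct variables. It is a
\emph{$(k,d)$-CNF formula} if no variable occurs in more than $d$ clauses.

Kratochv\'il, Savick\'y and Tuza \cite{KST} introduced the largest integer
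$f(k)$ for which all $(k,f(k))$-CNF formulas are satisfiable. Extending the case
$k=3$ of Tovey \cite{Tovey}, they proved for every $k\ge3$ that satisfiability
of $(k,f(k)+1)$-CNF formulas is NP-complete. They also derived
$f(k)\ge\lfloor 2^k/(ek)\rfloor$ from the Lov\'asz Local Lemma.

Upper bounds were given by Savick\'y and Sgall \cite{SS}, by Hoory and Szeider
\cite{HS2}, and by Gebauer \cite{Gebauer}, who reached the correct order of
magnitude. The asymptotics were found by Gebauer, Szab\'o and Tardos \cite{GST}:
\begin{equation}\label{eq:gst}
\left\lfloor\frac{2^{k+1}}{e(k+1)}\right\rfloor\le f(k)\le
\left(1+O\left(\frac1{\sqrt k}\right)\right)\frac{2^{k+1}}{ek}.
\end{equation}
Their lower bound uses the Lopsided Local Lemma \cite{ES}. Harris \cite{Harris1}
improved it, by a finer analysis of the Moser--Tardos algorithm, to
\begin{equation}\label{eq:harris}
f(k)\ge\left\lfloor\frac{2^{k+1}(1-1/k)^k}{k-1}-\frac2k\right\rfloor
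=\left(1+\frac1{2k}+O\left(\frac1{k^2}\right)\right)\frac{2^{k+1}}{ek}.
\end{equation}
In \cite{Harris2} he considered uniformly random assignments to formulas with at
most $d/2$ occurrences of each literal. He showed that there even Shearer's
optimal form of the Local Lemma \cite{Shearer} stops working at
$d=(1+O(k^{-2}))\frac{2^{k+1}}{ek}$.

As far as we know, \eqref{eq:harris} and the upper bound in \eqref{eq:gst} are
the best estimates to date; see \cite{GHJ,ZPS} for recent work on related
questions. They leave open the order of the second term of $f(k)$. Our main
theorem gives this term with its constant.

\begin{thm}\label{main}
$$f(k)=\left(1+\frac{3}{2k}+O\left(\frac1{k^2}\right)\right)\frac{2^{k+1}}{ek}.$$
Moreover, for every $k\ge2$ and every real $1<z<2$,
\begin{equation}\label{eq:explicit}
f(k)\ge\lfloor Q_k(z)\rfloor,\qquad\text{where}\quad
Q_k(z)=\frac{z(2-z)(2z^{k-1}-1)}{1+(z-1)^2}.
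\end{equation}
\end{thm}

For the upper bound we construct binary trees of the kind used in
\cite{Gebauer,GST}. The construction is guided by a new potential, which is a
root of a polynomial attached to the current vertex.

For the lower bound we show that, in a suitably biased random satisfying
assignment, any $j$ given literals are all false with probability at most
$z^{-j}$. Conditional estimates of this kind are familiar from the proof of the
Local Lemma and were made explicit by Haeupler, Saha and Srinivasan \cite{HSS}.
Biasing a variable against its more frequent literal is taken from \cite{GST},
where it is traced to \cite{BKS}. The new step is to trade all clauses
containing a literal for a change in the bias of its variable. The induction
hypothesis then says something about how clauses with a common literal overlap,
and this is enough to beat the union bound by the required amount.

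Gebauer, Moser, Scheder and Welzl \cite{GMSW} studied a companion function. Let
$l(k)$ be the largest integer such that a $k$-CNF formula is satisfiable
whenever each clause shares variables with at most $l(k)$ others. Our trees
reduce the error term $O(k^{-1/2})$ proved for it in \cite{GST}.

\begin{thm}\label{thl}
$$l(k)=\left(\frac1e+O\left(\frac1k\right)\right)2^k.$$
\end{thm}

\subsection{$(k,d)$-trees and the class MU(1)}

All our binary trees are finite and rooted, and each inner vertex has two
children. Following \cite{Gebauer,GST}, such a tree is a \emph{$(k,d)$-tree} if
it has no leaf of depth less than $k$, and no vertex has more than $d$ leaves
among its descendants within distance $k$. Let $\ft(k)$ be the least $d$ for
which a $(k,d)$-tree exists.

The class MU(1) consists of the minimal unsatisfiable formulas in which the
clauses outnumber the variables by exactly one. Hoory and Szeider \cite{HS1}
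defined $f_1(k)$ as the largest $d$ for which MU(1) contains no $(k,d)$-CNF
formula. Both $\ft(k)$ and $f_1(k)$ were determined in \cite{GST} up to an
additive error $O(2^k/k^{3/2})$. We determine them up to one unit. Put
$$[i]_z=1+z+\dots+z^{i-1},\qquad P_k(z)=(2-z)[k]_z,\qquad
\tau(k)=\max_{1\le z\le2}P_k(z).$$

\begin{thm}\label{trees}
For every positive integer $M$ and all sufficiently large $k$,
$$\lfloor\tau(k)\rfloor\le f_1(k)<\ft(k)\le\left\lceil\tau(k)+k^{-M}\right\rceil.$$
The first two inequalities hold for every $k$.
\end{thm}

The middle inequality is from \cite{Gebauer,GST}. It was asked in \cite{GST}
whether $\ft(k)=f_1(k)+1$ always holds. For large $k$, Theorem~\ref{trees} gives
$\ft(k)\le f_1(k)+2$. It gives the exact values
$f_1(k)=\ft(k)-1=\lfloor\tau(k)\rfloor$ unless the fractional part of $\tau(k)$
exceeds $1-k^{-M}$.

\subsection{Small values of $k$}

The first unknown value of $f$ is $f(5)$. The bounds recorded in \cite{ZPS} are
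$5\le f(5)\le7$, and we exclude one of the three possibilities.

\begin{thm}\label{five}
Every $(5,6)$-CNF formula is satisfiable. Hence $f(5)\in\{6,7\}$.
\end{thm}

The table compares our bounds with the earlier ones. For $k=6,7,8,9$ we use
\eqref{eq:explicit} with $z=1.6$, $1.7$, $1.7$, $1.76$, respectively. The last
row, computed in \cite{HS1}, is an upper bound on $f(k)$.
\begin{center}
\begin{tabular}{l|ccccc}
$k$&5&6&7&8&9\\\hline
lower bound on $f(k)$ from \cite{Tovey,Harris1}&5&8&14&24&44\\
lower bound on $f(k)$ proved here&6&9&16&27&49\\
$\lfloor\tau(k)\rfloor$&6&10&17&29&51\\
$f_1(k)$&7&11&17&29&51
\end{tabular}
\end{center}

\subsection{The tenure game and consecutive lies}\label{sub:game}

Doerr's European Tenure Game \cite{Doerr} can be described as follows. There are
$d$ \emph{tokens}, each with an \emph{age}, initially $0$. In every round the
chairman splits the tokens into two \emph{sides} and the dean chooses one side.
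The tokens on that side become older by one, and the other tokens return to age
$0$. The chairman wins if some token reaches age $k$. The dean wins if he
prevents this forever.

In a related search problem, a questioner asks Yes/No questions about an unknown
element of a finite set. The answers may be false, but never $k$ times in a row.
He wants to produce a short list that is certain to contain the element. Both
problems were shown in \cite{GST} to be equivalent to the existence of
$(k,d)$-trees.

\begin{cor}\label{games}
Fix a positive integer $M$ and let $k$ be sufficiently large.
\begin{itemize}
\item[\rm(a)] The dean wins the European Tenure Game if $d\le\tau(k)$, and the
chairman wins if $d\ge\tau(k)+k^{-M}$.
\item[\rm(b)] In the search problem on at least $\tau(k)+2$ elements, the
shortest list that the questioner can guarantee has length
$\lfloor\tau(k)\rfloor$ or $\lfloor\tau(k)\rfloor+1$.
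\end{itemize}
\end{cor}

\subsection{Notation}

We write $\log$ for the logarithm to base $2$ and set $[0]_z=0$. Clauses are sets
of literals, and $\bar\ell$ is the negation of the literal $\ell$. Asymptotic
notation refers to $k\to\infty$. The constants in $O$, $\Omega$ and $\Theta$ are
absolute.

\subsection{Organization of the paper}

Section~\ref{sec:apply} derives the consequences of Theorem~\ref{trees} and
proves its lower bound. Section~\ref{sec:def} introduces the potential.
Section~\ref{sec:informal} explains the construction of the trees informally,
and Section~\ref{sec:formal} carries it out. Section~\ref{sec:lower} proves the
lower bound of Theorem~\ref{main} and Theorem~\ref{five}; it does not depend on
Sections~\ref{sec:def}--\ref{sec:formal}. We close with open problems in
Section~\ref{sec:open}.

\section{From Trees to Formulas and Games}\label{sec:apply}

\subsection{Consequences of Theorem~\ref{trees}}

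We use the following results, which are Theorems 1.4, 1.7 and 1.8 of \cite{GST}.
Part (a) is essentially due to Gebauer \cite{Gebauer}.

\begin{thm}[\cite{Gebauer,GST}]\label{known}
\begin{itemize}
\item[\rm(a)] $f(k)\le f_1(k)<\ft(k)$ and $l(k)<k\ft(k-1)$.
\item[\rm(b)] The chairman wins the game of Section~\ref{sub:game} exactly when
a $(k,d)$-tree exists.
\item[\rm(c)] In the search problem on more than $d$ elements, the questioner
can guarantee a list of length at most $d$ exactly when a $(k,d+1)$-tree exists.
\end{itemize}
\end{thm}

The next calculation shows that our two bounds on $f(k)$ agree to second order.

\begin{lemma}\label{calc}
Both $\tau(k)$ and $Q_k\bigl(2-\frac2{k-1}\bigr)$ are equal to
$\bigl(1+\frac3{2k}+O(k^{-2})\bigr)\frac{2^{k+1}}{ek}$.
\end{lemma}

\begin{proof}
For $z=2(1-y)$ with $0<y<1/2$ we have
$$P_k(z)=\frac{2y\,(2^k(1-y)^k-1)}{1-2y},\qquad
Q_k(z)=\frac{2y\,(2^k(1-y)^k-1+y)}{1-2y+2y^2}.$$
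If $y\le4/k$, both are $(1+O(k^{-2}))\,2^{k+1}y(1-y)^{k-2}$. The function
$y(1-y)^{k-2}$ is largest at $y=1/(k-1)$, where its value is
$$\frac1{k-1}\left(1-\frac1{k-1}\right)^{k-2}
=\frac{1}{e(k-1)}\left(1+\frac1{2k}+O(k^{-2})\right)
=\frac1{ek}\left(1+\frac3{2k}+O(k^{-2})\right).$$
Larger $y$ do not affect $\tau(k)$ when $k$ is large. Indeed, for
$4/k\le y\le1/4$ we have $P_k(z)\le2^{k+2}ye^{-ky}\le8e^{-4}2^{k+1}/k$, and
$8e^{-4}<1/e$. For $1\le z\le3/2$ we have $P_k(z)\le k(3/2)^k$.
\end{proof}

Theorem~\ref{trees}, Theorem~\ref{known}(a) and Lemma~\ref{calc} give the upper
bounds in Theorems~\ref{main} and~\ref{thl}. The lower bound in
Theorem~\ref{thl} is the standard consequence $l(k)\ge\lfloor2^k/e\rfloor-1$ of
the Local Lemma, see \cite{GMSW}. Corollary~\ref{games} follows from
Theorem~\ref{trees} and parts (b) and (c) of Theorem~\ref{known}.

\subsection{The lower bound for MU(1)}

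We use the description of MU(1) by Davydov, Davydova and Kleine B\"uning
\cite{DDK}; see also \cite[Section 7.1]{GST}. For every $F$ in MU(1) there is a
binary tree whose inner vertices correspond bijectively to the variables of $F$
and whose leaves correspond bijectively to the clauses, such that every variable
of a clause is an ancestor of that clause.

\begin{proof}[Proof of the lower bound in Theorem~\ref{trees}]
Let $F$ be a $(k,d)$-CNF formula in MU(1) and let $1\le z\le2$. Give a vertex of
depth $h$ in the tree of $F$ the weight $z^{-h}$. Let $I$ and $L$ be the total
weights of the inner vertices and of the leaves. Every vertex except the root is
one of the two children of an inner vertex, so $I+L=1+2I/z$. In particular
$zL>(2-z)I$.

The variables of a clause are $k$ distinct proper ancestors of it. Their total
weight is therefore at least $z+\dots+z^k=z[k]_z$ times the weight of the
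clause. Summing over the clauses, we get
$$dI\ge z[k]_zL>P_k(z)I.$$
Thus $d>\tau(k)$, and so $f_1(k)\ge\lfloor\tau(k)\rfloor$.
\end{proof}

\section{Positions, Levels and Basic Statements}\label{sec:def}

By Theorem~\ref{known}(b), the upper bound in Theorem~\ref{trees} amounts to a
winning strategy for the chairman. In this section $k>4$ and
$d\ge\tau(k)+\delta$ for some $\delta>0$.

A \emph{position} is a vector $\vec a=(a_0,\dots,a_k)$ of non-negative integers
with sum $d$, where $a_i$ is the number of tokens of age $i$. We write
$n_i=a_i+\dots+a_k$. A position is \emph{winning} if the chairman can force a
win from it. Each split of a position has two \emph{successors}, one for each
choice of the dean. Making tokens older cannot harm the chairman, so we have the
following.

\begin{obse}\label{mono}
If $\vec b$ is winning and $n_i(\vec a)\ge n_i(\vec b)$ for all $i$, then
$\vec a$ is winning.
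\end{obse}

The next lemma is the criterion from Spencer's original Tenure Game
\cite{Spencer}. It appears in \cite{GST} as a form of Kraft's inequality.

\begin{lemma}\label{kraft}
If $\sum_ia_i2^i\ge2^k$, then $\vec a$ is winning.
\end{lemma}

\begin{proof}
Give a token of age $i$ the value $2^i$. The chairman maintains a set of marked
tokens of total value at least $2^k$; at first all tokens are marked. If he has
not yet won, he puts marked tokens on one side in order of decreasing age until
their value reaches $2^{k-1}$. By divisibility it is then exactly $2^{k-1}$. All
other tokens go to the other side. He unmarks the side that the dean rejects,
and the marked tokens again have value at least $2^k$. They become older in
every round, so he wins within $k$ rounds.
\end{proof}

Define the \emph{$z$-weight} of a position by
$$W_z(\vec a)=\sum_{i=0}^ka_i[i]_z=\sum_{i=1}^kn_iz^{i-1}.$$
Weights that grow exponentially with the age are the usual tool in tenure games
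\cite{Spencer,Doerr}. We let their base depend on the position. Put
$z_0=2-4/k$. Call $\vec a$ \emph{viable} if $W_z(\vec a)\ge[k]_z$ for some
$z\in[z_0,2]$. The largest such $z$ is the \emph{level} of $\vec a$. A position
with a token of age $k$ has level $2$.

\begin{lemma}\label{level}
Let $\vec a$ be a viable position of level $z$.
\begin{itemize}
\item[\rm(a)] If $z=2$, then $\vec a$ is winning.
\item[\rm(b)] If $z<2$, then $W_z(\vec a)=[k]_z$, and the successors
$\vec a',\vec a''$ of any split satisfy
\begin{equation}\label{eq:surplus}
W_z(\vec a')+W_z(\vec a'')=2[k]_z+\Delta,
\end{equation}
where $\Delta=d-P_k(z)$. In particular $\delta\le\Delta\le d$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\sum_ia_i2^i=W_2(\vec a)+d\ge2^k$, so Lemma~\ref{kraft} applies.

(b) The first statement holds by continuity and the maximality of $z$. A token
of age $i$ contributes $[i+1]_z=z[i]_z+1$ to one successor and $0$ to the other.
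So the left side of \eqref{eq:surplus} is $z[k]_z+d=2[k]_z+d-P_k(z)$.
\end{proof}

A split of a position of level $z<2$ is \emph{improving} if each successor has a
token of age $k$ or has $z$-weight greater than $[k]_z$. By continuity, both
successors of an improving split are viable and have level greater than $z$.

\section{Informal Description of the Construction}\label{sec:informal}

This section only motivates the proof in the next one.

There are finitely many positions, so the chairman wins if he can always find an
improving split. By \eqref{eq:surplus}, this is a problem of dividing $d$ items,
of sizes between $1$ and $[k]_z$, into two almost equal parts. The permitted
imbalance $\Delta$ is positive as soon as $d>\tau(k)$.

Such a division need not exist. For example, three tokens of age $k-2$ can make
one side too heavy. So the chairman must also keep the position in good shape.
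He wants about $d2^{-i}$ tokens of age $i$, up to a constant factor. Since $d$
has order $2^k/k$, there is then at most one token of age very close to $k$.

To keep this shape he deals the few old tokens alternately to the two sides. He
compensates for their imbalance by dividing all the young age classes in one
common proportion. The youngest tokens remove the rounding error, much as the
``pennies'' do in Spencer's solution of the liar game \cite{SpencerLiar}. When a
token reaches age $k-1$, he puts it alone on one side.

The danger is that the dean chooses the larger share so often that some age
class grows out of proportion. The equation $W_z(\vec a)=[k]_z$ prevents this:
the young classes grow together, and their total weight is bounded.

\section{Formal Construction of the Trees}\label{sec:formal}

Fix $M$, let $k$ be sufficiently large in terms of $M$, and put
$$\delta=k^{-M},\qquad d=\lceil\tau(k)+\delta\rceil,\qquad
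K=k-\lceil6\log k\rceil,\qquad g=\left\lfloor\tfrac12\log k\right\rfloor.$$
By Lemma~\ref{calc}, $d=(2/e+o(1))2^k/k$, and hence $d2^{-K}=\Theta(k^5)$. For
$z\in[z_0,2]$ and $1\le i\le k$ we have $2^{i-1}(1-2/k)^k\le[i]_z<2^i$, so
\begin{equation}\label{eq:size}
[i]_z=\Theta(2^i).
\end{equation}

A token is \emph{old} if its age is at least $K$, and \emph{young} otherwise.
For $0\le i<K$ the tokens of age $i$ form a \emph{cohort}. A cohort is
\emph{thin} if it has at most one token, and \emph{thick} if it has at least
$k^4$ tokens. A position is \emph{regular} if
\begin{itemize}
\item[(R1)] $n_i\le\lceil k^{1/4}d2^{-i}\rceil$ for $K\le i\le k$, and
\item[(R2)] every cohort is thin or thick, and the ages of any two thin cohorts
differ by at least $g$.
\end{itemize}

Let $\vec a^{(0)}$ be the position with $n_i=\lfloor d2^{-i}\rfloor$ for $i<K$
and with no old tokens.

\begin{lemma}\label{start}
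The position $\vec a^{(0)}$ is regular and viable. If it is winning, then the
chairman wins the game.
\end{lemma}

\begin{proof}
The cohort of age $i$ has $\Theta(d2^{-i})=\Omega(k^5)$ tokens, so the position
is regular. The floors change its weight by less than $2^K=o(2^k)$, so
$$W_{z_0}(\vec a^{(0)})=\frac d2\sum_{i=0}^{K-2}\left(1-\frac2k\right)^i-o(2^k)
=\left(\frac{1-e^{-2}}{2e}+o(1)\right)2^k.$$
On the other hand $[k]_{z_0}=(e^{-2}+o(1))2^k$. Since
$(1-e^{-2})/(2e)>0.15>e^{-2}$, the position is viable.

If the chairman sorts all tokens by age and deals them alternately to the two
sides, then each successor has at least $\lfloor n_i/2\rfloor$ tokens of age at
least $i+1$. After he opens the game with $K-1$ such rounds, we have
$n_i\ge\lfloor d2^{-i}\rfloor$ for all $i<K$. Now apply Observation~\ref{mono}.
\end{proof}

\begin{lemma}\label{shape}
Let $\vec a$ be a regular viable position of level $z<2$.
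\begin{itemize}
\item[\rm(a)] If one oldest token is left out, then the sum of $2^{\rm age}$
over the remaining old tokens is $o(2^k)$.
\item[\rm(b)] $\sum_{i<K}a_i2^i=\Theta(2^k)$.
\item[\rm(c)] $n_{k-g}\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
By (R1), at most $k^{1/4}d2^{-i}$ of the remaining old tokens have age $i$. So
the sum in (a) is $O(k^{1/4}d\log k)=o(2^k)$.

An oldest token has $z$-weight at most $[k-1]_z\le[k]_z/z$. As
$W_z(\vec a)=[k]_z$, part (a) shows that the young tokens have total $z$-weight
between $(1/2-o(1))[k]_z$ and $[k]_z$. Together with \eqref{eq:size} and
$a_0\le d$, this gives (b).

Part (c) follows from (R1), because $k^{1/4}d2^{g-k}\le k^{3/4}d2^{-k}<1$.
\end{proof}

\subsection{Finding an improving split}

The chairman uses two kinds of splits.

\paragraph{Singleton split.} One side consists of a single token of age $k-1$.
We say that the other side has \emph{share} $1$.

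\paragraph{Proportional split.} This split has a parameter
$\alpha\in[1/4,3/4]$. The old tokens are sorted by decreasing age and dealt
alternately, beginning with the first side. Of the cohort of age $i$, the first
side receives $m_i$ tokens, where $|m_i-\alpha a_i|\le k^2$. The two sides have
\emph{shares} $\alpha$ and $1-\alpha$.

\begin{lemma}\label{move}
Let $\vec a$ be a regular viable position of level $z<2$. If $a_{k-1}>0$, then
the singleton split is improving. If $a_{k-1}=0$, then some proportional split
is improving.
\end{lemma}

\begin{proof}
We omit the subscript in $[i]_z$. One successor of the singleton split has a
token of age $k$ and $z$-weight exactly $[k]$. By \eqref{eq:surplus}, the other
has $z$-weight $[k]+\Delta$. So this split is improving.

Now let $a_{k-1}=0$, and deal the old tokens as prescribed. Let $T_1$ and $T_2$
be the sums of $[{\rm age}+1]$ over the old tokens on the two sides. By
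Lemma~\ref{shape}(a), $T_2=o([k])$ and $T_1\le[k-1]+o([k])$. Thus $T_1=x[k]$
with $0\le x\le1/2+o(1)$. By \eqref{eq:surplus},
$$Y:=\sum_{i<K}a_i[i+1]=2[k]+\Delta-T_1-T_2.$$
Define $\alpha$ by $T_1+\alpha Y=[k]+\Delta/2$. Since $\Delta\le d=o([k])$, we
have $\alpha=\frac{1-x}{2-x}+o(1)$, which lies in $[1/4,3/4]$.

For integers $m_0,\dots,m_{K-1}$ put
$$e_i=\sum_{j=i}^{K-1}(m_j-\alpha a_j)[j+1],\qquad e_K=0.$$
The two successors have $z$-weights $[k]+\Delta/2\pm e_0$. So we need to achieve
$|e_0|<\Delta/2$ with $|m_i-\alpha a_i|\le k^2$ for all $i$. We set $m_i=0$ for
every thin cohort. For a thick cohort, the requirement $0\le m_i\le a_i$ follows
from $|m_i-\alpha a_i|\le k^2$.

\emph{First rounding.} Go through the thick cohorts in order of decreasing age,
and let $m_i$ be an integer nearest to $\alpha a_i-e_{i+1}/[i+1]$. Then
$|e_i|\le[i+1]/2$ if cohort $i$ is thick. If it is thin, then $i+1=K$ or cohort
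$i+1$ is thick. As $[i+2]\le3[i+1]$, in this case
$$|e_i|\le\tfrac12[i+2]+[i+1]\le\tfrac52[i+1].$$
It follows that $|e_{i+1}|\le\frac{15}2[i+1]$ for all $i<K$. Hence
$|m_i-\alpha a_i|\le8$ for all $i<K$. Also $|e_0|\le5/2$, so we are done if
$\Delta>5$.

\emph{Second rounding.} Suppose that $\Delta\le5$ and put $\eta=2-z$. Then
$\eta2^k\ge P_k(z)\ge d-5$, so
$$\frac1{2k}\le\eta\le\frac4k.$$
Let $N=M+1$. By (R2), for $j=0$ or for $j=N+2$ all the cohorts of ages
$j,\dots,j+N+1$ are thick. Fix such a $j$, and let $\xi=-e_0z^{-j-1}$, so that
$|\xi|\le5/2$. Choosing nearest integers one after another, we find integers
$c_1,\dots,c_N$ with $|c_h|\le6k$ and
$$\Bigl|\xi-\sum_{h=1}^Nc_h\eta^h\Bigr|\le\frac{\eta^N}2.$$
Expanding the powers of $\eta=2-z$ gives
$\sum_{h=1}^Nc_h\eta^h=\sum_{h=0}^Nb_hz^h$ with integers $|b_h|\le6kN3^N$.

For each $h=0,\dots,N$, add $b_h$ to $m_{j+h+1}$ and subtract it from $m_{j+h}$.
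This adds $b_h([j+h+2]-[j+h+1])=b_hz^{j+h+1}$ to $e_0$. After all these changes,
$$|e_0|\le z^{j+1}\frac{\eta^N}2\le2^{N+2}\left(\frac4k\right)^{M+1}
<\frac\delta2\le\frac\Delta2.$$
Only thick cohorts were affected, and $|m_i-\alpha a_i|\le8+12kN3^N\le k^2$.
\end{proof}

\subsection{Keeping the position regular}

\begin{lemma}\label{regular}
Let $t\ge1$, and let $\vec a^{(0)},\vec a^{(1)},\dots,\vec a^{(t)}$ be
positions. Suppose that for each $0\le s<t$ the position $\vec a^{(s)}$ is
regular and viable, has level less than $2$, and has $\vec a^{(s+1)}$ as a
successor under a split given by Lemma~\ref{move}. If $\vec a^{(t)}$ has no
token of age $k$, then it is regular.
\end{lemma}

\begin{proof}
Round $s$ leads from time $s$ to time $s+1$. No token reaches age $k$, so the
dean chooses the large side in every singleton round. Let $\alpha_s$ be the
share of the side chosen in round $s$. Put
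$$\rho_s=\prod_{v=0}^{s-1}\frac1{2\alpha_v}\quad(1\le s\le t),\qquad
\rho_s=1\quad(s\le0).$$
Consecutive terms of this sequence differ by a factor of at most $2$. None of
the constants below depends on $t$.

\emph{Step 1: singleton rounds are at least $g$ apart.} If round $s$ is a
singleton round, then by Lemma~\ref{shape}(c) all tokens on the large side have
age at most $k-g-1$ at time $s$. The remaining token returns to age $0$. So the
next time at which a token has age $k-1$ is at least $s+g$.

\emph{Step 2: the sizes of the cohorts.} We identify the cohort of age $i$ at
time $s$ by its \emph{birth time} $s-i$, which may be negative. Call it
\emph{exceptional} if round $s-i-1$ exists and is a singleton round, and
\emph{ordinary} otherwise. An exceptional cohort is born with one token, so it
is always thin. By Step 1, the birth times of exceptional cohorts are at least
$g$ apart.

An ordinary cohort born at a time $s+1\ge1$ starts as the rejected side of a
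proportional split. By (R1) we have $n_K^{(s)}=O(k^6)$, so its initial size is
at least $(d-n_K^{(s)})/4-k^3\ge d/5$. At time $0$, the cohort of age $i$ has
size $\Theta(d2^{-i})$. Thus every ordinary cohort is thick when it first
appears.

If a cohort is thick at a time $s<t$ and is still young at time $s+1$, then
round $s$ multiplies its size by a factor between $\alpha_s(1-4k^{-2})$ and
$\alpha_s(1+4k^{-2})$. So it is not thin at time $s+1$. If $s+1<t$, it is thick
again by (R2). A cohort lasts for fewer than $k$ rounds, and
$(1\pm4k^{-2})^k=1+o(1)$. Therefore every ordinary cohort satisfies
\begin{equation}\label{eq:cohort}
a_i^{(s)}=\Theta\left(d2^{-i}\,\frac{\rho_{s-i}}{\rho_s}\right)\qquad(0\le s\le t).
\end{equation}

\emph{Step 3: the sequence $\rho$ varies slowly.} Put
$R_s=\sum_{i=0}^{K-1}\rho_{s-i}$. We first show that
\begin{equation}\label{eq:renewal}
R_s=\Theta(k\rho_s)\qquad\text{for all }s<t.
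\end{equation}
This is clear for $s<0$. For $0\le s<t$, Lemma~\ref{shape}(b) gives
$\sum_{i<K}a_i^{(s)}2^i=\Theta(kd)$. The exceptional cohorts contribute less
than $2^K=o(kd)$ to this sum. By \eqref{eq:cohort}, the terms $\rho_{s-i}$ that
belong to ordinary cohorts thus add up to $\Theta(k\rho_s)$. Every other term of
$R_s$ is adjacent to one of these and is at most twice as large. This proves
\eqref{eq:renewal}.

We deduce that
\begin{equation}\label{eq:slow}
\rho_s=\Theta(\rho_{s'})\qquad\text{whenever }s-K\le s'\le s\le t.
\end{equation}
At the cost of a factor $2$ we may assume $s<t$. For every $v<t$ we have
$R_v\le R_{v-1}+\rho_v$, so \eqref{eq:renewal} gives
$R_v\le(1+O(1/k))R_{v-1}$. Hence $R_s=O(R_{s'})$, and so $\rho_s=O(\rho_{s'})$.

For the reverse inequality, suppose first that $s-s'\le K/2$. Then $R_s$
contains at least $K/2$ terms $\rho_v$ with $s'-K\le v\le s'$. Each of them is
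$\Omega(\rho_{s'})$ by the inequality just proved. So
$\rho_s=\Omega(R_s/k)=\Omega(\rho_{s'})$. Three applications of this estimate
cover all differences $s-s'\le K$, and \eqref{eq:slow} follows.

By \eqref{eq:cohort} and \eqref{eq:slow}, every ordinary cohort satisfies
\begin{equation}\label{eq:final}
a_i^{(s)}=\Theta(d2^{-i})\qquad(0\le s\le t).
\end{equation}
This is $\Omega(k^5)$, so all ordinary cohorts are thick at time $t$. Thus
$\vec a^{(t)}$ satisfies (R2).

\emph{Step 4: the old tokens.} By \eqref{eq:final}, in each round $O(d2^{-K})$
tokens become old. In a proportional round $s$, at most
$\lceil n_K^{(s)}/2\rceil$ old tokens remain old. Of any two consecutive rounds
at least one is proportional, so $n_K^{(s+2)}\le n_K^{(s)}/2+O(d2^{-K})$. Since
$n_K^{(0)}=0$, we obtain
$$n_K^{(s)}=O(d2^{-K})\qquad(0\le s\le t).$$

For $j>K$, the alternate dealing gives
$n_j^{(s+1)}\le\lceil n_{j-1}^{(s)}/2\rceil$ in a proportional round. In a
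singleton round $n_j^{(s+1)}\le n_{j-1}^{(s)}$. Now let $K\le i\le k$. If
$t<i-K$, then $n_i^{(t)}=0$. Otherwise consider the last
$i-K\le\lceil6\log k\rceil$ rounds. By Step 1, at most $13$ of them are
singleton rounds. Using $\lceil\lceil y\rceil/2\rceil=\lceil y/2\rceil$, we get
$$n_i^{(t)}\le\left\lceil2^{13+K-i}\,n_K^{(t-i+K)}\right\rceil
=\left\lceil O(d2^{-i})\right\rceil\le\left\lceil k^{1/4}d2^{-i}\right\rceil.$$
This is (R1).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{trees}]
Starting from $\vec a^{(0)}$, the chairman plays the splits of Lemma~\ref{move}
as long as the level is less than $2$. All the positions that arise are viable.
By Lemmas~\ref{start} and~\ref{regular}, those of level less than $2$ are
regular, so he can always continue. The level increases strictly in each round,
so no position is repeated. He therefore reaches a position of level $2$, which
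is winning by Lemma~\ref{level}(a). By Lemma~\ref{start} he wins the game, and
Theorem~\ref{known}(b) gives $\ft(k)\le d$.
\end{proof}

\section{Proof of the Lower Bounds on $f(k)$}\label{sec:lower}

Fix $k\ge2$ and $1<z<2$, and put
$$r=\frac1z,\qquad u=z-1=\frac{1-r}{r}.$$

The idea is as follows. To set a literal to {\tt false}, we need every clause
containing it to be satisfied by its other $k-1$ literals. By induction, each
such clause fails to be so satisfied with probability at most $r^{k-1}$. The
union bound over these clauses is sharp only if their failures exclude one
another. In that case, however, imposing some of the clauses makes the others
more likely to fail. The induction hypothesis covers this situation as well, so
the original probabilities must have been smaller than $r^{k-1}$.

The next definition records what the induction provides. For events $E_i$,
$i\in I$, and for $S\subseteq I$, write $E_S=\bigcup_{j\in S}E_j$. Call the
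family \emph{tame} if
\begin{equation}\label{eq:tame}
\Pr(E_i)-r\Pr(E_i\cap E_S)\le r^{k-1}\bigl(1-r\Pr(E_S)\bigr)
\end{equation}
for all $i\in I$ and $S\subseteq I\setminus\{i\}$. Let $\phi(n)$ be the infimum
of $1-\Pr(E_I)$ over all tame families with $|I|\le n$. Then $\phi(0)=1$, and
$\phi$ is non-increasing.

\begin{prop}\label{criterion}
If $\phi(a)\phi(d-a)\ge u^2$ for all integers $1\le a<d$, then every $(k,d)$-CNF
formula is satisfiable.
\end{prop}

\subsection{The induction}

We work over a fixed finite set of variables, which are assigned independently.
A \emph{bias} $p$ gives for each literal $\ell$ the probability
$p_\ell\in(0,1)$ that $\ell$ is {\tt false}, with $p_\ell+p_{\bar\ell}=1$. We
identify a formula with the event that it is satisfied. For a set $\sigma$ of
literals on distinct variables, $Z_\sigma$ is the event that they are all
{\tt false}.

Let $F$ be a $k$-CNF formula, and let $d_\ell$ be the number of its clauses that
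contain $\ell$. The pair $(F,p)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
p_\ell\,\phi(d_\ell)\ge u\,p_{\bar\ell}\qquad\text{for every literal }\ell.
\end{equation}
Applied to $\bar\ell$, this condition gives $1-p_\ell\ge up_\ell$. So in an
admissible pair $p_\ell\le r$ for every $\ell$.

Deleting clauses preserves admissibility. We need one more operation. Let
$F^\ell$ be $F$ without the clauses that contain $\bar\ell$. Let $p^\ell$ be the
bias obtained from $p$ by setting $p_\ell=r$ and $p_{\bar\ell}=1-r$.

\begin{obse}\label{trade}
If $(F,p)$ is admissible, then so is $(F^\ell,p^\ell)$.
\end{obse}

\begin{proof}
The literal $\bar\ell$ does not occur in $F^\ell$, so for it \eqref{eq:adm}
reads $1-r\ge ur$, which holds with equality. For $\ell$ the condition is
preserved because $p_\ell$ has not decreased. The other literals keep their
biases and can only lose occurrences.
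\end{proof}

\begin{lemma}\label{spread}
If $(F,p)$ is admissible, then $\Pr_p(F)>0$, and
$\Pr_p(Z_\sigma\mid F)\le r^{|\sigma|}$ for every set $\sigma$ of literals on
distinct variables.
\end{lemma}

\begin{proof}
We use induction on the number of clauses, for all biases simultaneously. For
the empty formula the statement follows from $p_\ell\le r$.

Let $F$ be non-empty, and let $\ell$ be any literal whose negation occurs in
$F$. Partition $F$ into the set $A$ of clauses containing $\ell$, the set
$B\ne\emptyset$ of clauses containing $\bar\ell$, and the rest $G$. Let $A'$ and
$B'$ arise from $A$ and $B$ by removing $\ell$ and $\bar\ell$ from the clauses.
Put
$$\pi=\Pr(G),\qquad \pi_A=\Pr(G\wedge A'),\qquad \pi_B=\Pr(G\wedge B').$$
These numbers do not depend on the bias of the variable of $\ell$. By induction
$\pi>0$.

For $D\in B$ let $E_D=Z_{D\setminus\{\bar\ell\}}$. We claim that these events
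form a tame family under the measure $\Pr(\,\cdot\mid G)$. Let $D\in B$ and
$S\subseteq B\setminus\{D\}$, and write $q=p^{\bar\ell}$. The formula $G\cup S$
is contained in $F^{\bar\ell}$, so $(G\cup S,q)$ is admissible by
Observation~\ref{trade}. It has fewer clauses than $F$, and so
$$\Pr\nolimits_q(E_D\wedge S\mid G)\le r^{k-1}\Pr\nolimits_q(S\mid G)$$
by induction. The formula $S$ fails exactly when $\bar\ell$ is {\tt false} and
$E_S$ occurs. Under $q$, the literal $\bar\ell$ is {\tt false} with probability
$r$, independently of the other variables. Hence the last inequality reads
$$\Pr(E_D\mid G)-r\Pr(E_D\cap E_S\mid G)\le r^{k-1}\bigl(1-r\Pr(E_S\mid G)\bigr),$$
which proves the claim.

By the definition of $\phi$ we now have $\pi_B\ge\phi(d_{\bar\ell})\pi$.
Together with \eqref{eq:adm} for $\bar\ell$, this gives
\begin{equation}\label{eq:denominator}
\Pr\nolimits_p(F)=p_\ell\pi_A+p_{\bar\ell}\pi_B\ge p_\ell(\pi_A+u\pi)>0.
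\end{equation}

It remains to bound $\Pr_p(Z_\sigma\mid F)$. Suppose first that $\sigma$
contains a literal $\ell$ whose negation occurs in $F$. Use the notation above
for this $\ell$, and put
$\pi_\sigma=\Pr(Z_{\sigma\setminus\{\ell\}}\wedge G\wedge A')$. Then
$\Pr_p(Z_\sigma\wedge F)=p_\ell\pi_\sigma$, and \eqref{eq:denominator} gives
$$\Pr\nolimits_p(Z_\sigma\mid F)\le\frac{\pi_\sigma}{\pi_A+u\pi}
=\frac{r\pi_\sigma}{r\pi_A+(1-r)\pi}
=\Pr\nolimits_{p^\ell}(Z_\sigma\mid F^\ell).$$
The pair $(F^\ell,p^\ell)$ is admissible and has fewer clauses, so the right
side is at most $r^{|\sigma|}$.

Otherwise no literal of $\sigma$ occurs negated in $F$. Changing the literals of
$\sigma$ to {\tt false} then cannot make an unsatisfied clause satisfied. So
$\Pr_p(F\mid Z_\sigma)\le\Pr_p(F)$, and therefore
$\Pr_p(Z_\sigma\mid F)\le\Pr_p(Z_\sigma)\le r^{|\sigma|}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
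Suppose that $F$ is a minimal unsatisfiable $(k,d)$-CNF formula, and take its
variables as the underlying set. By minimality, every variable $x$ occurs with
both signs. As $d_x+d_{\bar x}\le d$ and $\phi$ is non-increasing, we have
$\phi(d_x)\phi(d_{\bar x})\ge u^2$. So we can choose the bias of $x$ with
$$\frac{u}{\phi(d_x)}\le\frac{p_x}{p_{\bar x}}\le\frac{\phi(d_{\bar x})}{u}.$$
Then $(F,p)$ is admissible, and $F$ is satisfiable by Lemma~\ref{spread}. This
is a contradiction.
\end{proof}

\subsection{Unions of tame families}

\begin{lemma}\label{union}
Let $\nu=1/(2z^{k-1}-1)$. Then $\phi(n)\ge\dfrac{1-n\nu}{1+n\nu}$ for all
$n\ge0$.
\end{lemma}

\begin{proof}
The right side decreases with $n$, so it is enough to consider a tame family of
exactly $n\ge1$ events. Let $X$ be the number of events that occur, and put
$U=\Pr(X\ge1)$ and $\varepsilon=r^{k-1}$. Take $1-z/2$ times \eqref{eq:tame} for
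$S=\emptyset$, and add $z/2$ times \eqref{eq:tame} for $S=I\setminus\{i\}$. The
result is
$$\Pr(E_i)-\tfrac12\Pr(E_i\cap E_{I\setminus\{i\}})\le
\varepsilon\bigl(1-\tfrac12\Pr(E_{I\setminus\{i\}})\bigr).$$
Sum this over $i$. On the left, an outcome is counted with weight $1$ if $X=1$,
and with weight $X/2\ge1$ if $X\ge2$. So the left sides add up to at least $U$.
On the right, $\sum_i\Pr(E_{I\setminus\{i\}})\ge(n-1)U$. Hence
$U\le\varepsilon(n-(n-1)U/2)$. As $\nu=\varepsilon/(2-\varepsilon)$, this means
$$U\le\frac{2n\varepsilon}{2+(n-1)\varepsilon}=\frac{2n\nu}{1+n\nu},$$
which is the required bound on $1-U$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $d=\lfloor Q_k(z)\rfloor$. Since $z(2-z)=1-u^2$, we have
$d\nu\le(1-u^2)/(1+u^2)<1$. For positive integers $a,b$ with $a+b=d$,
Lemma~\ref{union} gives
$$\phi(a)\phi(b)\ge\frac{1-d\nu+ab\nu^2}{1+d\nu+ab\nu^2}
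\ge\frac{1-d\nu}{1+d\nu}\ge u^2.$$
Proposition~\ref{criterion} now proves \eqref{eq:explicit}. The asymptotic lower
bound follows from it by Lemma~\ref{calc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
Take $k=5$ and $z=8/5$, so that $r=5/8$, $u^2=0.36$ and $1/\nu=12.1072$.
Lemma~\ref{union} gives
$$\phi(1)>0.847,\qquad\phi(2)>0.716,\qquad\phi(3)>0.602,\qquad\phi(4)>0.503.$$
Thus $\phi(2)\phi(4)>0.36$ and $\phi(3)^2>0.36$. Since $0.847\cdot0.427>0.36$,
by Proposition~\ref{criterion} it suffices to show that $\phi(5)\ge0.427$.

Consider a tame family of five events, with $X$ and $U$ as above. For each $i$
choose $S\subseteq I\setminus\{i\}$ at random: with probability $1/2$ take all
four indices, and otherwise omit one of them uniformly at random. Then $S$
contains a given index other than $i$ with probability $7/8$, and it always
contains at least one of any two such indices. By \eqref{eq:tame}, the random
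variable
$$\mathbf 1_{E_i}(1-r\mathbf 1_{E_S})+r^5\mathbf 1_{E_S}$$
has expectation at most $r^4$. Average it over $S$ and sum over $i$. The result
is $0$ on outcomes with $X=0$, and on the other outcomes it equals
$$\begin{cases}
1+\frac72r^5&\text{if }X=1,\\[2pt]
2-\frac74r+\frac{19}4r^5&\text{if }X=2,\\[2pt]
X(1-r)+5r^5&\text{if }X\ge3.
\end{cases}$$
Since $r^5=3125/32768$, all these values exceed $4/3$. Hence
$U\le\frac34\cdot5r^4<0.573$, as required.
\end{proof}

\section{Remaining Gaps and Open Problems}\label{sec:open}

Our results give
$$\bigl(1-O(k^{-2})\bigr)\tau(k)\le f(k)\le f_1(k)\le\tau(k)+1$$
for large $k$. Whether $f(k)=f_1(k)$ for all $k$, a question raised in
\cite{GST}, remains open. A positive answer to the next problem would settle it
up to one unit for large $k$. By the table in the introduction, it would also
give $f(7)=17$, $f(8)=29$ and $f(9)=51$.

\begin{problem}
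Is every $(k,d)$-CNF formula with $d\le\tau(k)$ satisfiable?
\end{problem}

A better estimate of $\phi$ cannot close this gap. Independent events of
probability $r^{k-1}$ are tame, so the hypothesis of
Proposition~\ref{criterion} forces $(1-z^{1-k})^d\ge(z-1)^2$ when $d\ge2$. In
the relevant range $2-z=\Theta(1/k)$, this implies
$d\le(1-\Omega(k^{-2}))P_k(z)$.

For trees, the only large values of $k$ left undecided are those for which
$\tau(k)$ lies extremely close below an integer. We do not know whether there
are any.

\begin{problem}
Is $\ft(k)=\lfloor\tau(k)\rfloor+1$ for every $k\ge7$?
\end{problem}

\end{document}
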